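\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,times,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\Nm}{\mathrm{N}}

\title{On the indecomposable summands of $S$-unit lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the finiteness theorem of Burns, Lim and Maire on the Galois structure of $S$-units in cyclic $p$-extensions, and deduce an explicit estimate for the number of independent Minkowski $S$-units.
\end{abstract}

\maketitle

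\section{Introduction}

Let $p$ be an odd prime, $L/K$ a Galois extension of number fields with group $G$, and $S$ a finite set of places of $K$. This note concerns the $\Zp[G]$-lattice
\[ U_{L,S} := \Zp\otimes_{\mathbb{Z}}(\cO_{L,S}^\times/\mu_L), \]
where $\cO_{L,S}^\times$ is the group of $S$-units of $L$ and $\mu_L$ its torsion subgroup. One would like to know which indecomposable lattices are direct summands of $U_{L,S}$. A related invariant, which enters the study of $p$-class field towers \cite{HMR}, is the number $m_{L/K,S}$ of `independent Minkowski $S$-units'. This is the largest $m$ for which $\Fp[G]^m$ is a direct summand of $U_{L,S}/pU_{L,S}$.

Without arithmetic hypotheses little can be said. If $G$ is cyclic of order $p^n$ with $n>2$, then there are infinitely many indecomposable $\Zp[G]$-lattices \cite{HR}, and it follows from work of Kataoka and Ozaki \cite{KO} that each is a summand of the unit lattice of some $G$-extension. In the other direction, Burns \cite{Burns} and Kumon and Lim \cite{KL} have bounded the rank of the non-projective part of unit lattices in terms of class groups and ramification (see \cite[\S1]{LL} for a survey and later refinements). Their bounds grow with the number of ramified places.

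The following theorem of Burns, Lim and Maire \cite[Th.~1.1]{BLM} puts no restriction on this number. To state it, let $\mathcal{C}_n$ be the class of pairs $(L/K,S)$ such that $G$ is identified with $\mathbb{Z}/p^n$, one has $\mathrm{Norm}_{L/K}(\mu_L)=\mu_K$, and the $p$-part of the $S$-ideal class group of $E$ is cyclic for every field $E$ with $K\subseteq E\subseteq L$.

\begin{theorem}\label{main}
For each natural number $n$, the indecomposable direct summands of the $\Zp[\mathbb{Z}/p^n]$-lattices $U_{L,S}$, for $(L/K,S)$ in $\mathcal{C}_n$, lie in finitely many isomorphism classes.
\end{theorem}

The proof in \cite{BLM}, which is the only earlier one that we know, describes the groups $H^1(J,U_{L,S})$ for all $J\le G$ by means of ideals. It then decomposes these groups compatibly with restriction and corestriction, matches the pieces with the cohomology of explicit lattices, and applies Yakovlev's classification of lattices by diagrams \cite{Yak}.

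We shall instead work with the lattices themselves, in two steps.
\begin{itemize}
\item[-] Suppose that all the class groups above have trivial $p$-part. After the ramified places are added to $S$, the units form a permutation lattice, by Hilbert's Theorem 90. Schanuel's argument then shows that every indecomposable summand of $U_{L,S}$ has rank less than $2p^n$.
\item[-] In general, one reaches this situation by adding at most $n+1$ places to $S$. A change of basis shows that removing them again affects only a summand of bounded rank.
\end{itemize}
The argument needs no Yakovlev diagrams, no class field theory, no density theorem and no sorting of places by their inertia and decomposition groups. Beyond basic group cohomology and ideal theory, it uses only the theorems of Krull--Schmidt and Jordan--Zassenhaus. It allows $S$ to contain ramified places, which are excluded in \cite[\S2]{BLM}, and it extends without change to class groups of bounded $p$-rank (Remark \ref{extension}). The proof is complete at the end of \S\ref{modules}, and \S\ref{minkowski} gives an application to $m_{L/K,S}$.

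Several of the ingredients are classical. The calculation in Proposition \ref{cohomology}(i) goes back to Iwasawa \cite{Iw} (cf.\ \cite[Lem.~3.1]{BLM}). Lemma \ref{perm}, which we prove for completeness, is the $p$-adic form of a theorem of Endo and Miyata \cite[Th.~1.5]{EM}; see also \cite[Th.~A]{TW} and \cite{BK}. The use of permutation lattices to cover all fixed points of a module comes from the theory of algebraic tori \cite{EM,CTS}, and Schanuel's lemma is applied to units, by way of Tate sequences, in \cite{KO}. Lemma \ref{kernel} is an analogue for lattices of the elimination of ideal classes in \cite[Prop.~3.2(iii)]{BLM}.

We end with some notation. Modules are written additively, and $\rk(M)$ is the $\Zp$-rank of $M$. A \emph{lattice} is a finitely generated $\Zp[G]$-module that is free over $\Zp$. A \emph{permutation lattice} is a finite direct sum of lattices $\Zp[G/J]$ with $J\le G$. We set $\Nm_J:=\sum_{g\in J}g$, and $X_p:=\Zp\otimes_{\mathbb{Z}}X$ for an abelian group $X$. The functor $X\mapsto X_p$ is exact and commutes with the cohomology of finite groups.

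\section{Hypotheses and a reduction}\label{hypotheses}

From now on $L/K$ is cyclic of degree $p^n$ with $n\ge1$. Archimedean places affect neither $S$-units nor $S$-class groups, so all sets of places are taken to consist of finite places. We write $R_{L/K}$ for the set of those that ramify in $L$.

For an intermediate field $E$, let $A_{E,S}$ be the $p$-part of its $S$-ideal class group and $I_{E,S}$ the free $\Zp$-module on the primes of $E$ not above $S$. Taking valuations gives an exact sequence
\begin{equation}\label{div}
0\to(\cO_{E,S}^\times)_p\to(E^\times)_p\to I_{E,S}\to A_{E,S}\to0 .
\end{equation}
We regard $I_{E,S}$ as a submodule of $I_{L,S}$ by extension of ideals. For a place $\fp$ of $K$, let $Q_\fp$ be the free $\Zp$-module on the primes of $L$ above $\fp$, so that $\rk(Q_\fp)\le p^n$. If $S\subseteq T$, then valuations also give an exact sequence of lattices
\begin{equation}\label{change}
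0\to U_{L,S}\to U_{L,T}\to{\bigoplus}_{\fp\in T\setminus S}Q_\fp .
\end{equation}

We consider the following conditions on $(L/K,S)$, of which the last two define $\mathcal{C}_n$.
\begin{itemize}
\item[(C0)] $A_{E,S}=0$ for every intermediate field $E$.
\item[(C1)] $A_{E,S}$ is cyclic for every intermediate field $E$.
\item[(C2)] $\mathrm{Norm}_{L/K}(\mu_L)=\mu_K$.
\end{itemize}

\begin{lemma}\label{enlarge}
If $(L/K,S)$ satisfies {\rm(C1)}, then $(L/K,S')$ satisfies {\rm(C0)} for some $S'\supseteq S$ with $|S'\setminus S|\le n+1$.
\end{lemma}

\begin{proof}
Each $A_{E,S}$ is a cyclic $p$-group generated by classes of primes, and so is generated by the class of a single prime. For each of the $n+1$ fields $E$, add to $S$ the place of $K$ below such a prime.
\end{proof}

\section{Galois cohomology}

In this section we fix a subgroup $J$ of $G$ and set $E:=L^J$. The first result is well known (cf.\ \cite[Rem.~2.2]{BLM}).

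\begin{lemma}\label{roots}
If {\rm(C2)} holds, then $\mu:=(\mu_L)_p$ satisfies $H^1(J,\mu)=H^2(J,\mu)=0$.
\end{lemma}

\begin{proof}
We may assume $\mu\neq0$, so that $\mu^G\ne0$ since $G$ is a $p$-group. If $\Nm_J\mu$ were a proper subgroup of the cyclic $p$-group $\mu^J$, then it would lie in $p\mu^J$, and (C2) would give $\mu^G=\Nm_{G/J}\Nm_J\mu\subseteq p\mu^G$. This is impossible, so $H^2(J,\mu)\cong\mu^J/\Nm_J\mu$ vanishes. As $J$ is cyclic and $\mu$ is finite, $H^1(J,\mu)$ has the same order.
\end{proof}

We now set
\[ T:=S\cup R_{L/K},\qquad V:=U_{L,T},\qquad Q:={\bigoplus}_{\fp\in T\setminus S}Q_\fp, \]
and write $f:V\to Q$ for the map in (\ref{change}), so that $\ker(f)=U_{L,S}$. Let $Q_E\subseteq Q$ be the $\Zp$-span of the ideals $\mathfrak{P}\cO_L$, where $\mathfrak{P}$ runs over the primes of $E$ above $T\setminus S$.

\begin{proposition}\label{cohomology}
If {\rm(C0)} and {\rm(C2)} hold, then
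\begin{itemize}
\item[(i)] $H^1(J,V)=0$, and
\item[(ii)] $f(V^J)=Q_E$.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma \ref{roots} and the exact sequence $0\to\mu\to(\cO_{L,T}^\times)_p\to V\to0$, the map $(\cO_{E,T}^\times)_p\to V^J$ is surjective and $H^1(J,V)\cong H^1(J,(\cO_{L,T}^\times)_p)$.

Since $A_{L,T}=0$, the sequence (\ref{div}) for $L$ and $T$ is short exact. Its cohomology and Hilbert's Theorem 90 give an exact sequence
\[ (E^\times)_p\to(I_{L,T})^J\to H^1(J,(\cO_{L,T}^\times)_p)\to0 . \]
Here $(I_{L,T})^J=I_{E,T}$ because $L/E$ is unramified outside $T$. The first map is therefore surjective, as $A_{E,T}=0$. This proves (i).

Next, $f(V^J)$ is the image of $(\cO_{E,T}^\times)_p$ in $I_{E,S}$, and so lies in $Q_E$. Conversely, as $A_{E,S}=0$, any element of $Q_E$ is the image in $I_{E,S}$ of some $x\in(E^\times)_p$. This $x$ has trivial image in $I_{E,T}$ and so belongs to $(\cO_{E,T}^\times)_p$. This proves (ii).
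\end{proof}

\section{Module structures}\label{modules}

We use two standard facts about $\Zp[G]$-lattices.
\begin{itemize}
\item[-] (Krull--Schmidt, \cite[\S6]{CR}) Every lattice is a direct sum of indecomposable lattices, which are unique up to order and isomorphism.
\item[-] (Jordan--Zassenhaus, cf.\ \cite[\S24]{CR}) There are only finitely many isomorphism classes of lattices of a given rank.
\end{itemize}
In our setting the second fact is easily checked. A lattice $M$ lies between $p^n\widetilde M$ and $\widetilde M$, where $\widetilde M$ is its span over the maximal order $\prod_{i=0}^n\Zp[\zeta_{p^i}]$ of $\mathbb{Q}_p[G]$. This order is a product of discrete valuation rings, so there are only finitely many $\widetilde M$ of each rank.

\subsection{Two lemmas on lattices}

\begin{lemma}\label{perm}
A lattice $M$ with $H^1(J,M)=0$ for all $J\le G$ is a permutation lattice.
\end{lemma}

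\begin{proof}
We use induction on $|G|$, the case of the trivial group being clear, and may assume that $M$ is indecomposable. Let $\sigma$ generate $G$, set $q:=p^{n-1}$ and $t:=\sigma-1$, and let $C=\langle\sigma^q\rangle$ be the subgroup of order $p$. If $C$ acts trivially on $M$, then the inductive hypothesis applies to $G/C$, because inflation is injective on $H^1$.

Otherwise $M':=(\sigma^q-1)M$ is non-zero. As $H^1(C,M)=0$, it is the kernel of $\Nm_C$ on $M$. Hence $M/M'$ is torsion-free, and so
\[ M'/pM'\cong(\sigma^q-1)(M/pM)=t^q(M/pM). \]
Moreover $M'$ is torsion-free, and thus free, over the discrete valuation ring $\Zp[G]/(\Nm_C)\cong\Zp[\zeta_{p^n}]$. So $t^q(M/pM)$ is a non-zero free module over $\Fp[t]/(t^{p^n-q})$, and there is an $x\in M$ with $t^{p^n-1}x\notin pM$.

Every non-zero ideal of $\Fp[G]=\Fp[t]/(t^{p^n})$ contains $t^{p^n-1}$. The map $\Zp[G]\to M$, $a\mapsto ax$, is therefore injective modulo $p$. Its $\Zp$-dual is then surjective, and splits because the dual of $\Zp[G]$ is free over $\Zp[G]$. Thus $\Zp[G]$ is a direct summand of $M$, and $M\cong\Zp[G]$.
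\end{proof}

\begin{lemma}\label{kernel}
Let $\mathcal{X}$ be a finite set of lattices, $M$ a finite direct sum of copies of members of $\mathcal{X}$, and $\phi:M\to Y$ a homomorphism of lattices. Then $\ker(\phi)=M_0\oplus M_1$, where $M_0$ is a direct sum of copies of members of $\mathcal{X}$ and $\rk(M_1)\le\rk(Y)\sum_{X\in\mathcal{X}}\rk(X)^2$.
\end{lemma}

\begin{proof}
Write $M=\bigoplus_{X\in\mathcal{X}}X\otimes_{\Zp}F_X$, where each $F_X$ is a free $\Zp$-module with trivial $G$-action. Let $F'_X$ be the kernel of the linear map
\[ F_X\to\mathrm{Hom}_{\Zp[G]}(X,Y),\qquad a\mapsto\bigl(x\mapsto\phi(x\otimes a)\bigr). \]
The target is $\Zp$-free of rank at most $\rk(X)\rk(Y)$, so $F_X=F'_X\oplus F''_X$ with $\rk(F''_X)\le\rk(X)\rk(Y)$. Since $\phi$ vanishes on $M_0:=\bigoplus_XX\otimes F'_X$, we can take $M_1:=\ker(\phi)\cap\bigoplus_XX\otimes F''_X$.
\end{proof}

\subsection{The case of trivial class groups}

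Keep the notation $T$, $V$, $Q$ and $f$ of the previous section. For each $\fp\in T\setminus S$ and each intermediate field $E$, choose a prime $\fp_E$ of $E$ above $\fp$. Define a $G$-homomorphism
\[ \pi_\fp:\ P_\fp:={\bigoplus}_{J\le G}\Zp[G/J]\longrightarrow Q_\fp \]
by sending the trivial coset in $G/J$ to the $J$-invariant ideal $\fp_E\cO_L$, where $E=L^J$. We set $Z_\fp:=\ker(\pi_\fp)$ and write $\pi:P\to Q$ for the direct sum of the maps $\pi_\fp$.

\begin{proposition}\label{trivial}
If {\rm(C0)} and {\rm(C2)} hold, then $V$ is a permutation lattice and
\begin{equation}\label{schanuel}
U_{L,S}\oplus P\ \cong\ V\oplus{\bigoplus}_{\fp\in T\setminus S}Z_\fp .
\end{equation}
In particular, every indecomposable direct summand of $U_{L,S}$ has rank less than $2p^n$.
\end{proposition}

\begin{proof}
The first claim follows from Proposition \ref{cohomology}(i) and Lemma \ref{perm}.

A $G$-homomorphism $\Zp[G/J]\to M$ is the same as an element of $M^J$. By Proposition \ref{cohomology}(ii), each $\fp_E\cO_L$ lies in $f(V^J)$. Hence there is a $G$-homomorphism $g:P\to V$ with $fg=\pi$.

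On the other hand, the summand $\Zp[G/J]$ of $P_\fp$ is fixed by $J$, and its image contains $\mathfrak{P}\cO_L$ for every prime $\mathfrak{P}$ of $E$ above $\fp$, since these primes are all conjugate. Thus $f(V^J)=Q_E\subseteq\pi(P^J)$ for all $J$. As $V$ is a permutation lattice, there is a $G$-homomorphism $h:V\to P$ with $\pi h=f$.

Now set $W:=\{(v,x)\in V\oplus P:f(v)=\pi(x)\}$. The projections $W\to P$ and $W\to V$ have sections $x\mapsto(g(x),x)$ and $v\mapsto(v,h(v))$, and their kernels are $\ker(f)$ and $\ker(\pi)$. So both sides of (\ref{schanuel}) are isomorphic to $W$.

The last claim follows by the Krull--Schmidt Theorem, since $\rk(\Zp[G/J])\le p^n$ and $\rk(Z_\fp)\le1+p+\dots+p^n<2p^n$.
\end{proof}

\subsection{The proof of Theorem \ref{main}}

Let $\mathcal{X}$ be a set of representatives for the isomorphism classes of indecomposable $\Zp[\mathbb{Z}/p^n]$-lattices of rank less than $2p^n$. This set is finite by the Jordan--Zassenhaus Theorem.

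Given $(L/K,S)$ in $\mathcal{C}_n$, choose $S'$ as in Lemma \ref{enlarge}. By Proposition \ref{trivial}, $U_{L,S'}$ is a direct sum of copies of members of $\mathcal{X}$. By (\ref{change}), $U_{L,S}$ is the kernel of a homomorphism from $U_{L,S'}$ to a lattice of rank at most $(n+1)p^n$. Lemma \ref{kernel} and the Krull--Schmidt Theorem now show that every indecomposable summand of $U_{L,S}$ has rank at most
\[ (n+1)p^n{\sum}_{X\in\mathcal{X}}\rk(X)^2 . \]
This number depends only on $p$ and $n$, so a second application of the Jordan--Zassenhaus Theorem completes the proof. \qed

\begin{remark}\label{extension}
Condition (C1) was used only in Lemma \ref{enlarge}. If each $A_{E,S}$ can be generated by $d$ elements, then it is generated by the classes of $d$ primes, and the lemma holds with $d(n+1)$ in place of $n+1$. For any fixed $d$, Theorem \ref{main} therefore remains true under this weaker condition. The proof is also valid for $p=2$.
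\end{remark}

\section{Minkowski units}\label{minkowski}

The isomorphism (\ref{schanuel}) also gives a version of \cite[Cor.~5.1]{BLM} with explicit constants. Let $r_1(K)$ and $r_2(K)$ count the real and complex places of $K$, let $n_{S,L}$ count the places of $S$ that split completely in $L$, and set
\[ b(S):=r_1(K)+r_2(K)+n_{S,L}-|R_{L/K}\setminus S| . \]

\begin{corollary}
For each $(L/K,S)$ in $\mathcal{C}_n$ one has
\[ -(n+1)p^n\le m_{L/K,S}-b(S)\le n+1 . \]
If {\rm(C0)} holds, then $m_{L/K,S}=b(S)$.
\end{corollary}

\begin{proof}
For a lattice $M$, let $m(M)$ be the multiplicity of $\Fp[G]$ as a summand of $M/pM$. This is additive in $M$ and, by the Jordan normal form, equals the rank of the endomorphism $(\sigma-1)^{p^n-1}=\Nm_G$ of $M/pM$, where $\sigma$ generates $G$.

Assume first that (C0) holds. We evaluate $m$ on the terms of (\ref{schanuel}). For a permutation lattice, $m$ is the multiplicity of a faithful character of $G$. Thus $m(P)=|R_{L/K}\setminus S|$. The Dirichlet--Herbrand Theorem \cite[Th.~I.3.7]{Gras} states that $(\mathbb{Q}_p\otimes V)\oplus\mathbb{Q}_p$ is the permutation representation on the places of $L$ that are archimedean or lie above $T$. As $p$ is odd, archimedean places split completely in $L$, and so $m(V)=r_1(K)+r_2(K)+n_{S,L}$.

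Next let $\fp\in R_{L/K}\setminus S$ and $x\in Z_\fp$. Any two non-trivial subgroups of $G$ meet non-trivially, so $\fp_E$ ramifies in $L$, and $\fp_E\cO_L\in pQ_\fp$, whenever $E\ne L$. The equation $\pi_\fp(x)=0$ therefore forces the component of $x$ in $\Zp[G]$ to have augmentation divisible by $p$. Since $\Nm_G$ annihilates $\Fp[G/J]$ for $J\neq1$, it follows that $\Nm_Gx\in pP_\fp\cap Z_\fp=pZ_\fp$. Hence $m(Z_\fp)=0$, and (\ref{schanuel}) gives $m_{L/K,S}=b(S)$.

In general, choose $S'$ as in Lemma \ref{enlarge}. Then $0\le b(S')-b(S)\le n+1$. By (\ref{change}), $U_{L,S}/pU_{L,S}$ embeds in $U_{L,S'}/pU_{L,S'}$ with codimension at most $(n+1)p^n$. Comparing the ranks of $\Nm_G$ on these spaces gives $0\le m_{L/K,S'}-m_{L/K,S}\le(n+1)p^n$. The result follows since $m_{L/K,S'}=b(S')$.
\end{proof}

\end{document}
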